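\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sX}{{\sf X}}
\newcommand{\rk}{r_{\mathcal{M}}}
\newcommand{\nt}[1]{{\boldmath$#1$}}

\title{Root constraints and augmentation in arborescence packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch and Szigeti characterized the mixed hypergraphs that have a matroid-reachability-based packing of mixed hyperarborescences. We extend their theorem in three directions at once: the number of roots used at each vertex is bounded from below and from above, so is the total number of roots, and a given number of arcs may be added to the hypergraph. Such results were known for undirected hypergraphs, for uniform matroids and, with bounds on the total number of roots only, for directed hypergraphs. Our theorem gives a min-max formula for the smallest number of roots and solves the corresponding decomposition problem.
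Finally, we turn to algorithms. We show that the desired packings can be found in polynomial time, and that three natural further generalizations are intractable.
\end{abstract}

\section{Introduction}

The subject of this article is the packing of arborescences under matroid and reachability conditions. We ask how many roots such a packing can use, where they can be placed, and how the answer changes when arcs may be added. We begin with an informal overview. The technical terms are defined in Section~\ref{defi}.

Edmonds \cite{e73} characterized the digraphs that have a packing of spanning arborescences with given roots. Kamiyama, Katoh and Takizawa \cite{kkt} extended this to arborescences that only need to span the vertices reachable from their roots. Durand de Gevigney, Nguyen and Szigeti \cite{dns} put a matroid on the roots and required every vertex to be reached from a basis. Kir\'aly \cite{k} combined the two ideas in the notion of a matroid-reachability-based packing. After work on hypergraphs and mixed graphs by Fortier et al.\ \cite{fklst}, Matsuoka and Tanigawa \cite{mt} and Gao and Yang \cite{gy}, this line of research led to the theorem of H\"orsch and Szigeti \cite{hs} on matroid-reachability-based packings of mixed hyperarborescences. That theorem gives no control over the roots that are actually used.

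A second line of research, going back to Frank \cite{f}, is about this control. A packing is $(f,g)$-bounded if between $f(v)$ and $g(v)$ of its arborescences are rooted at each vertex $v$. It is $(\alpha,\beta)$-limited if it has between $\alpha$ and $\beta$ arborescences. Packings of this kind in which all vertices lie in equally many arborescences are well understood \cite{bf,hs2,sz}, as is the problem of adding arcs to obtain one \cite{hop1}.

The two lines have been joined in two special cases. H\"orsch, Peyrille and Szigeti \cite{hps} characterized the directed hypergraphs that have an $(\alpha,\beta)$-limited matroid-reachability-based packing. Hoppenot and Szigeti \cite{hop2} solved the augmentation problem for $(f,g)$-bounded $(\alpha,\beta)$-limited matroid-based packings in undirected hypergraphs.

We solve the general problem. Our main result, Theorem~\ref{main}, characterizes when a given number of arcs can be added to a mixed hypergraph so that it has an $(f,g)$-bounded $(\alpha,\beta)$-limited matroid-reachability-based packing. The new arcs must respect a given preorder on the vertices, for example the reachability relation. To the best of our knowledge, even the characterization of $(\alpha,\beta)$-limited matroid-based packings in mixed graphs is new. The condition has a simple form. For every vertex set $Z$, a counting argument gives a lower bound on the number of roots needed in $Z$. Adding up such bounds over disjoint sets turns out to give the only obstruction to using few roots.

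The last part is devoted to algorithms. We find the packing in polynomial time, and we can minimize its weight when there is no limit on the total number of roots. We then show that three natural strengthenings are out of reach. One cannot impose a second matroid on the roots, which a common generalization with \cite{hop1} would require. One cannot allow new arcs that change the reachability relation. One cannot combine weights with a limit on the number of roots.

Section~\ref{defi} collects the definitions. Section~\ref{res} states the earlier results and the new ones. Section~\ref{proofs} proves the characterizations. Section~\ref{alg} contains the algorithm and the hardness proofs.

\section{Definitions}\label{defi}

All sets are finite, and we write $v$ for $\{v\}$. For a function $m$ on $V$ and $Z\subseteq V$, we put $m(Z)=\sum_{v\in Z}m(v)$. A \emph{subpartition} of $V$ is a possibly empty family of disjoint nonempty subsets of $V$. A \emph{polymatroid function} is an integer-valued, non-decreasing, submodular set function that vanishes on $\emptyset$. For matroid theory we refer to \cite{book}.

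\subsection{Mixed hypergraphs}

A \emph{rooted mixed hypergraph} \nt{\cH} $=(V\cup R,\cA\cup\cE)$ has a set \nt{R} of \emph{roots}, a set \nt{V} of other vertices, a set \nt{\cA} of dyperedges and a set \nt{\cE} of hyperedges. A \emph{hyperedge} is a subset of $V$ of size at least two. A \emph{dyperedge} $a$ consists of a vertex $head(a)\in V$ and a nonempty set $tail(a)$, which is either a subset of $V-head(a)$ or a single root. In the latter case $a$ is a \emph{root arc}. Dyperedges and hyperedges are the \emph{elements} of $\cH$, and parallel elements are allowed. If $\cE=\emptyset$, then $\cH$ is a \emph{dypergraph}. For $X\subseteq V$, let \nt{N(X)} be the set of tails of the root arcs with head in $X$. Given a matroid \nt{\cM} on $R$ with rank function \nt{\rk}, the pair $(\cH,\cM)$ is a \emph{matroid-rooted mixed hypergraph}.

To \emph{trim} a dyperedge is to replace it by an arc from a vertex of its tail to its head. To trim a hyperedge is to replace it by an arc between two of its vertices. A vertex $v$ is \emph{reachable} from $u$ if some set of elements can be trimmed to a directed path from $u$ to $v$.

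A \emph{packing (of mixed hyperarborescences)} is a family $\cB=\{\cB_r\}_{r\in R}$ of disjoint sets of elements, together with a trimming of each $\cB_r$ to an arborescence $B_r$ with root $r$. The arborescence $B_r$ may consist of $r$ alone. For $v\in V$, let \nt{R^{\cB}_v} $=\{r\in R:v\in V(B_r)\}$. The \emph{root vector} $m$ of $\cB$ assigns to $v\in V$ the number of root arcs with head $v$ in $\cB$. The packing is \emph{$(f,g)$-bounded} if $f\le m\le g$, and \emph{$(\alpha,\beta)$-limited} if $\alpha\le m(V)\le\beta$.

Deleting $R$ from the $B_r$ leaves exactly $m(v)$ arborescences rooted at each $v\in V$. So these notions agree with those of \cite{hop1,hop2,hps,sz}, where the roots are placed directly on the vertices of $V$.

\subsection{Preorders and augmentations}

A preorder $\preceq$ on $V$ is \emph{compatible} with $\cH$ if $u\preceq v$ whenever $u,v\in V$ and $v$ is reachable from $u$. Its equivalence classes are called \emph{classes}. Every hyperedge is contained in a class. For a class $C$, we write $u\preceq C$ if $u\in V$ and $u\preceq v$ for the vertices $v\in C$, and $u\prec C$ if moreover $u\notin C$. For $v\in C$ we define
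\[
R_v=R_C=N(\{u:u\preceq C\}),\qquad R_C^-=N(\{u:u\prec C\}),\qquad k(v)=k_C=\rk(R_C).
\]
Thus $R_C=R_C^-\cup N(C)$. For $r\in R$, we put $R_r=\{r\}$.

A packing $\cB$ is \emph{$\preceq$-based} if $R^{\cB}_v$ is a basis of $R_v$ in $\cM$ for all $v\in V$. Two cases are of main interest. If $\preceq$ is the reachability relation of $\cH$, these are the \emph{matroid-reachability-based} packings. If $V$ is a single class and $N(V)=R$, they are the \emph{matroid-based} packings.

Let $\psi$ be a polymatroid function on $V$. A \emph{$\psi$-augmentation} is a set $F$ of new arcs $uv$, with $u,v\in V$ distinct and $u\preceq v$, such that for every $Y\subseteq V$ at most $\psi(Y)$ of them have their head in $Y$. We write $\psi\equiv\gamma$ if $\psi(Y)=\gamma$ for all $Y\neq\emptyset$. This choice permits the addition of at most $\gamma$ arcs. Other choices also bound, for example, the number of new arcs entering each vertex. Adding $F$ keeps $\preceq$ compatible and does not change the sets $R_v$.

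An \emph{instance} is a tuple $(\cH,\cM,\preceq,\psi)$ as above. A \emph{solution} is a $\psi$-augmentation $F$ together with a $\preceq$-based packing in $\cH+F$. We apply the terminology for packings to solutions as well.

\subsection{Bisets}

A subset of $V\cup R$ is \emph{closed} if, with every $v\in V$ that it contains, it also contains $R_v$ and all $u\preceq v$. A \emph{biset} \nt{\sX} $=(X_O,X_I)$ consists of an \emph{outer set} $X_O\subseteq V\cup R$ and an \emph{inner set} $X_I\subseteq X_O$. Its \emph{wall} is \nt{X_W} $=X_O-X_I$. A dyperedge $a$ \emph{enters} $\sX$ if $head(a)\in X_I$ and $tail(a)\not\subseteq X_O$. A hyperedge enters $\sX$ if it meets $X_I$ and is not contained in $X_I$.

We call $\sX$ a \emph{$\preceq$-biset} if $X_I$ is a nonempty subset of a class $C$ and $X_W$ is closed and disjoint from $C$. Its \emph{demand} is
\[
p(\sX)=k_C-\rk(X_W\cap R).
\]
A \emph{biset subpartition} is a possibly empty family $\cP$ of $\preceq$-bisets with disjoint inner sets, which may lie in different classes. We write \nt{V(\cP)} for the union of the inner sets and \nt{p(\cP)} for the sum of the demands. For $Z\subseteq V$, let \nt{e_Z(\cP)} be the number of elements of $\cH$ that enter at least one member of $\cP$, where root arcs with head in $Z$ are not counted.

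\section{Results}\label{res}

We first recall the results closest to ours and then state the new ones.

\subsection{Reachability in mixed hypergraphs}

Our starting point is the main theorem of H\"orsch and Szigeti, which we state together with its algorithmic version.

\begin{theorem}[\cite{hs}]\label{source}
Let $(\cH,\cM)$ be a matroid-rooted mixed hypergraph and $\preceq$ its reachability relation on $V$. There is a matroid-reachability-based packing if and only if $e_\emptyset(\cP)\ge p(\cP)$ for every biset subpartition $\cP$. Given an independence oracle for $\cM$, such a packing can be found in polynomial time if it exists.
\end{theorem}

In \cite{hs}, the inner sets of $\cP$ lie in one class. This makes no difference, since no element enters bisets of two different classes. We will use Theorem~\ref{source} for dypergraphs only.

\subsection{Root constraints and augmentation}

Suppose that $V$ is a single class, that every root is the tail of exactly one root arc, that $h$ root arcs enter each vertex, and that $\cM$ is uniform of rank $h$. A $\preceq$-based packing is then called \emph{$h$-regular}. Szigeti \cite{sz} characterized the mixed hypergraphs with an $(f,g)$-bounded $(\alpha,\beta)$-limited $h$-regular packing, extending results of \cite{bf,hs2}. Hoppenot and Szigeti \cite{hop1} added augmentation, and also the requirement that the roots used be independent in a further matroid.

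For general $\cM$, two cases are known. In \cite{hps}, $\cH$ is a dypergraph, $\psi\equiv0$, and there are no bounds $f,g$. The condition found there uses laminar-type families of bisets and is derived from a totally dual integral system. In \cite{hop2}, all dyperedges are root arcs, $V$ is a single class, and $\psi\equiv\gamma$. There, conditions on single partitions suffice.

\subsection{New results}

For an instance $(\cH,\cM,\preceq,\psi)$ and $Z\subseteq V$, we define
\begin{align*}
\mu(Z)&=\max\{p(\cP)-e_Z(\cP)-\psi(V(\cP)):\cP\text{ a biset subpartition}\},\\
\sigma(Z)&=\sum_{C\text{ a class}}\bigl(k_C-\rk(R_C^-\cup N(C-Z))\bigr),\\
\lambda(Z)&=\max\{\mu(Z),\sigma(Z)\}.
\end{align*}
The first function measures how badly the condition of Theorem~\ref{source} fails when the root arcs into $Z$ are deleted, after allowing for the new arcs. The second reflects the fact that new arcs can spread roots but cannot create them. Both are nonnegative. We first determine all possible root vectors.

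\begin{theorem}\label{vectors}
Let $(\cH,\cM,\preceq,\psi)$ be an instance and $m:V\to\mathbb Z_+$. There is a solution with root vector $m$ if and only if $m(v)\le\rk(N(v))$ for all $v\in V$ and $m(Z)\ge\lambda(Z)$ for all $Z\subseteq V$.
\end{theorem}

For $g:V\to\mathbb Z_+$, let
\[
\hat g(v)=\min\{g(v),\rk(N(v))\},\qquad
\lambda_g(Z)=\max\{\lambda(Z\cup U)-\hat g(U):U\subseteq V-Z\}.
\]
The following is the main result of this article.

\begin{theorem}\label{main}
Let $(\cH,\cM,\preceq,\psi)$ be an instance, $f,g:V\to\mathbb Z_+$ and $\alpha,\beta\in\mathbb Z_+$. There is a $\psi$-augmentation $F$ such that $\cH+F$ has an $(f,g)$-bounded $(\alpha,\beta)$-limited $\preceq$-based packing of mixed hyperarborescences if and only if
\begin{align}
f(v)&\le\hat g(v)&&\text{for every }v\in V,\label{c1}\\
\alpha&\le\min\{\beta,\hat g(V)\},\label{c2}\\
\lambda(Z)&\le\hat g(Z)&&\text{for every }Z\subseteq V,\label{c3}\\
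\sum_{Z\in\cZ}\lambda_g(Z)+f\Bigl(V-\bigcup\cZ\Bigr)&\le\beta&&\text{for every subpartition $\cZ$ of }V.\label{c4}
\end{align}
\end{theorem}

A violation of any of these conditions has a certificate of polynomial size. The packing problems of \cite{hop2,hps,hs,hs2,sz} described above are special cases of the one solved here, although their conditions are written in other forms. Without the bounds $f,g$, we obtain a min-max formula.

\begin{corollary}\label{minmax}
An instance has a solution if and only if $\mu(\emptyset)=0$. In this case there is a solution with exactly $\ell$ root arcs if and only if
\[
\max\Bigl\{\sum_{Z\in\cZ}\lambda(Z):\cZ\text{ a subpartition of }V\Bigr\}\ \le\ \ell\ \le\ \sum_{v\in V}\rk(N(v)).
\]
If $\psi\equiv0$, then $\lambda=\mu$.
\end{corollary}

For $\psi\equiv0$ and the reachability relation, the first sentence is the characterization in Theorem~\ref{source}. The next corollary extends the decomposition problem of \cite{hps}, where $\gamma=0$ and $\cE=\emptyset$, to mixed hypergraphs and to augmentation.

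\begin{corollary}\label{decomp}
Let $(\cH,\cM,\preceq,\psi)$ be an instance with $\psi\equiv\gamma$. Suppose that $\cH$ has exactly $k(V)-\ell-\gamma$ elements that are not root arcs, where $\ell\in\mathbb Z_+$. There is a solution whose packing consists of all these elements, $\ell$ root arcs and $\gamma$ new arcs if and only if $\mu(\emptyset)=0$ and $\sum_{Z\in\cZ}\lambda(Z)\le\ell$ for every subpartition $\cZ$ of $V$.
\end{corollary}

\subsection{Algorithms and limits}

\begin{theorem}\label{algo}
Given an independence oracle for $\cM$ and an evaluation oracle for $\psi$, we can find in polynomial time an $(f,g)$-bounded $(\alpha,\beta)$-limited solution, or decide that none exists. Given weights on the elements of $\cH$, we can also find in polynomial time an $(f,g)$-bounded solution whose packing has minimum weight, if an $(f,g)$-bounded solution exists.
\end{theorem}

One would like to bound the root vector on more sets than the singletons and $V$, to allow arbitrary new arcs, and to keep the limits $\alpha,\beta$ in the weighted problem. Each of these is intractable already in digraphs.

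\begin{theorem}\label{hard}
\begin{enumerate}
\item[(a)] Given a rooted digraph with three roots and the free matroid, a partition $\{V_j\}$ of $V$ and integers $c_j$, it is NP-hard to decide whether there is a matroid-based packing whose root vector satisfies $m(V_j)\le c_j$ for all $j$.
\item[(b)] Given an acyclic rooted digraph $D$ with two roots and the free matroid, and an integer $\gamma$, it is NP-hard to decide whether there is a set $F$ of at most $\gamma$ new arcs on $V$ such that $D+F$ has a matroid-reachability-based packing, with reachability taken in $D+F$.
\item[(c)] No deterministic algorithm decides with polynomially many independence queries whether a matroid-rooted digraph $D$ with arc weights has a matroid-based packing with at most $\beta$ root arcs and weight at most a given bound. This holds even if $D-R$ is strongly connected and the weights are polynomially bounded nonnegative integers.
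\end{enumerate}
\end{theorem}

The constraint in (a) says that the root arcs used are independent in a partition matroid. So the additional matroid of \cite{hop1} cannot be incorporated into Theorem~\ref{algo} unless P${}={}$NP.

\section{Proofs of the characterizations}\label{proofs}

Throughout this section we fix an instance $(\cH,\cM,\preceq,\psi)$. We describe its solutions as common independent sets of two matroids. The rank function of one of them yields a linear system for the root vectors, which we analyse by uncrossing.

\subsection{Relevant matroids}

Matroid-based packings were modelled by matroid intersection by Kir\'aly, Szigeti and Tanigawa \cite{kst}, using a count matroid of Katoh and Tanigawa \cite{kt}. They also gave a model for reachability in digraphs, and \cite{hs} attributes one for mixed hypergraphs to Kir\'aly. Bundles of orientations are used as in \cite{hs}. Our matroid $\cK$ is a variant of these constructions. The tokens and the matroid $\cQ$ are added to handle new arcs. We need the following result of Edmonds, see also \cite[Section 13.4]{book}.

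\begin{theorem}[\cite{e70}]\label{count}
Let $b$ be an integer-valued, non-decreasing, submodular set function that is nonnegative on nonempty sets. The sets $I$ with $|J|\le b(J)$ for all nonempty $J\subseteq I$ are the independent sets of a matroid. The rank of a set $L$ is the minimum of $|L_0|+\sum_{i=1}^tb(L_i)$ over all partitions of $L$ into a possibly empty set $L_0$ and nonempty sets $L_1,\dots,L_t$.
\end{theorem}

An element of $\cH$ \emph{belongs} to a class $C$ if it is a hyperedge in $C$ or a dyperedge with head in $C$. Let $J$ be a set of elements belonging to $C$. Let \nt{V(J)} be the set of vertices of $C$ that occur in these elements. Let \nt{W(J)} be the smallest closed set containing all their other vertices, and let \nt{R(J)} $=W(J)\cap R$. These other vertices are roots or satisfy $u\prec C$. Hence $W(J)\cap C=\emptyset$, and $R(J)$ is the union of the sets $R_u$ over these vertices $u$. The function
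\[
b(J)=k_C(|V(J)|-1)+\rk(R(J))
\]
satisfies the hypotheses of Theorem~\ref{count}. Let \nt{\cK_0} be the direct sum, over all classes, of the resulting matroids. Its ground set is $\cA\cup\cE$.

The set \nt{\Omega} consists of the dyperedges of $\cH$, the \emph{bundle} $\{(e-v,v):v\in e\}$ of all orientations of each hyperedge $e$, and $\psi(v)$ \emph{tokens} with head $v$ for each $v\in V$. A token stands for a new arc whose tail has not yet been chosen. Let \nt{\Omega_v} be the set of members of $\Omega$ with head $v$. Applying Theorem~\ref{count} to the function $J\mapsto\psi(\text{heads of }J)$ gives a matroid \nt{\Psi} on the tokens. A set is independent in $\Psi$ if and only if, for every $Y\subseteq V$, at most $\psi(Y)$ of its tokens have their head in $Y$. By the rank formula and the subadditivity of $\psi$, the set of all tokens with head in $Y$ has rank $\psi(Y)$.

The matroid \nt{\cK} on $\Omega$ is obtained from $\cK_0\oplus\Psi$ by replacing every hyperedge by its bundle, as a set of parallel copies. In a set that contains at most one member of each bundle, we identify these members with their hyperedges when evaluating $b$.

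For $L\subseteq\Omega$, let \nt{N_L(C)} be the set of tails of the root arcs in $L$ with head in $C$. The function
\[
r_{\cQ}(L)=\sum_{C}\bigl(\rk(R_C^-\cup N_L(C))-\rk(R_C^-)\bigr)
\]
is the rank function of a matroid \nt{\cQ} on $\Omega$. A set $L$ is spanning in $\cQ$ if and only if $\rk(R_C^-\cup N_L(C))=k_C$ for all classes $C$. We combine $\cK$ and $\cQ$ by the lift construction of Higgs \cite{higgs}, setting
\[
r_*(L)=\min\{r_{\cK}(L),\ r_{\cQ}(L)+k(V)-r_{\cQ}(\Omega)\}.
\]

\begin{lemma}\label{lift}
The function $r_*$ is the rank function of a matroid \nt{\cK_*}. A set of size $k(V)$ is independent in $\cK_*$ if and only if it is independent in $\cK$ and spanning in $\cQ$.
\end{lemma}

\begin{proof}
We first show that $r_{\cK}-r_{\cQ}$ is non-decreasing. Suppose that $r_{\cQ}(L+a)>r_{\cQ}(L)$. Then $a$ is a root arc whose head is in some class $C$ and whose tail is not spanned by $R_C^-\cup N_L(C)$. Let $I$ be a basis of $L$ in $\cK$. Every nonempty set $J\subseteq I$ of elements belonging to $C$ has $R(J)\subseteq R_C^-\cup N_L(C)$, so $b(J+a)\ge b(J)+1$. Also $b(\{a\})=1$. Hence $I+a$ is independent in $\cK$, and $r_{\cK}(L+a)>r_{\cK}(L)$.

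As $r_{\cQ}(\Omega)\le k(V)$, we have $r_*(\emptyset)=0$. Clearly $r_*$ is non-decreasing and subcardinal. The submodular inequality for $L$ and $L'$ is immediate if the same term attains the minimum for both sets. Otherwise, say the first term attains it for $L$ and the second for $L'$. The inequality then follows from
\[
r_{\cK}(L)-r_{\cK}(L\cap L')\ge r_{\cQ}(L)-r_{\cQ}(L\cap L')\ge r_{\cQ}(L\cup L')-r_{\cQ}(L').
\]
The last assertion follows directly from the definition of $r_*$.
\end{proof}

\subsection{Solutions as independent sets}

We call $I\subseteq\Omega$ \emph{good} if it is independent in $\cK$, spanning in $\cQ$, and $|I\cap\Omega_v|=k(v)$ for all $v\in V$. Its \emph{root vector} counts its root arcs at each vertex. The \emph{trace} of a solution is obtained from the set of elements of its packing as follows: orient each hyperedge towards the head of its trimming, and replace each new arc by a token with the same head. We show that the traces are exactly the good sets.

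\begin{lemma}\label{enter}
In a solution, every $v\in V$ is the head of exactly $k(v)$ arcs of the arborescences $B_r$, and every $\preceq$-biset $\sX$ is entered by at least $p(\sX)$ of these arcs.
\end{lemma}

\begin{proof}
The first assertion holds because $|R_v^{\cB}|=k(v)$. For the second, let $v\in X_I$. Since $R^{\cB}_v$ is independent, at least $p(\sX)$ of its roots lie outside $X_W$. For each such root $r$, the path from $r$ to $v$ in $B_r$ has an arc $uu'$ with $u\notin X_O$ and $u'\in X_O$. As $X_W$ is closed, $u'\notin X_W$. So $uu'$ enters $\sX$.
\end{proof}

\begin{lemma}\label{trace}
The trace of every solution is good.
\end{lemma}

\begin{proof}
Let $I$ be the trace. By Lemma~\ref{enter}, $|I\cap\Omega_v|=k(v)$ for all $v$. The tokens in $I$ are independent in $\Psi$, and $I$ has at most one member of each bundle. Let $J$ be a nonempty set of elements of $\cH$ that are used by the packing and belong to a class $C$. Consider the $\preceq$-biset $\sX$ with inner set $V(J)$ and wall $W(J)$. The trimmings of the members of $J$ have their heads in $X_I$ and do not enter $\sX$. Lemma~\ref{enter} gives $|J|\le k_C|X_I|-p(\sX)=b(J)$. Thus $I$ is independent in $\cK$.

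Finally, let $v\in C$ and $r\in R_v^{\cB}$. The path from $r$ to $v$ in $B_r$ starts with a root arc whose head $u$ satisfies $u\preceq C$. So $R^{\cB}_v\subseteq R_C^-\cup N_I(C)$, and $I$ is spanning in $\cQ$.
\end{proof}

\begin{lemma}\label{realize}
Every good set $I$ is the trace of a solution.
\end{lemma}

\begin{proof}
Let \nt{\cD} be the dypergraph on $V\cup R$ obtained from $I$ by replacing each token with head $v$ by the dyperedge $(\{u\in V-v:u\preceq v\},v)$. This tail is nonempty. Indeed, otherwise $C=\{v\}$ is a class with $R_C^-=\emptyset$. As $I$ is spanning in $\cQ$, all $k(v)$ members of $I\cap\Omega_v$ are then root arcs. Note that $\preceq$ is compatible with $\cD$.

\begin{claim}\label{cl1}
Every $\preceq$-biset $\sX$ is entered by at least $p(\sX)$ dyperedges of $\cD$.
\end{claim}

\begin{proof}
Let $C$ be the class containing $X_I$. Suppose first that $X_O$ contains all $u\preceq C$. Then $X_I=C$ and $R_C^-\subseteq X_W$. Since $R_C^-\cup N_I(C)$ has rank $k_C$, at least $p(\sX)$ roots of $N_I(C)$ lie outside $X_W$. Their root arcs into $C$ enter $\sX$.

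Otherwise, every dyperedge that comes from a token with head in $X_I$ enters $\sX$. Hence the dyperedges of $\cD$ that have their head in $X_I$ and do not enter $\sX$ correspond to a set $J$ of elements of $\cH$ with $V(J)\subseteq X_I$ and $W(J)\subseteq X_W$. As $I$ is independent in $\cK$, we get $|J|\le k_C(|X_I|-1)+\rk(X_W\cap R)$, which also holds if $J=\emptyset$. So at least $k_C|X_I|-|J|\ge p(\sX)$ dyperedges enter $\sX$.
\end{proof}

The reachability relation of $\cD$ may be smaller than $\preceq$, so one more step is needed before we can apply Theorem~\ref{source}. Let \nt{P_v} $\subseteq V\cup R$ be the set of vertices from which $v$ is reachable in $\cD$. Call a set \emph{$\cD$-closed} if it contains $P_v$ with each of its vertices $v$.

\begin{claim}\label{cl2}
Let $C$ be a class.
\begin{enumerate}
\item[(i)] Every biset $\sX$ with $\emptyset\neq X_I\subseteq C$ and $\cD$-closed wall is entered by at least $k_C-\rk(X_W\cap R)$ dyperedges of $\cD$.
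\item[(ii)] For every $v\in C$, the subset $P_v\cap R$ of $R_v$ has rank $k_C$.
\end{enumerate}
\end{claim}

\begin{proof}
By induction, we may assume that (ii) holds for all vertices $u\prec C$. For (i), let $T$ be the span of $X_W\cap R$ in $\cM$. Let $\sX'$ be the $\preceq$-biset with inner set $X_O\cap C$ and wall $T\cup\{u\prec C:R_u\subseteq T\}$. If $u\prec C$ lies in $X_W$, then $P_u\subseteq X_W$, so $R_u\subseteq T$ by (ii). Hence $X'_O$ contains every vertex $u\in X_O$ that is a root or satisfies $u\preceq C$. Consequently, a dyperedge of $\cD$ entering $\sX'$ has its head in $X_O$ and a tail vertex outside $X_O$. Since $X_W$ is $\cD$-closed, its head is in $X_I$, so it enters $\sX$. Now (i) follows from Claim~\ref{cl1} applied to $\sX'$.

For (ii), apply (i) to the biset $(P_v,P_v\cap C)$. Its wall is $\cD$-closed, and no dyperedge enters it.
\end{proof}

Every strongly connected component of $\cD-R$ lies in a class, and $\cD$ has no hyperedges. So Claim~\ref{cl2} shows that $(\cD,\cM)$ satisfies the condition of Theorem~\ref{source}. Take a matroid-reachability-based packing of $(\cD,\cM)$. By Claim~\ref{cl2}(ii), it is $\preceq$-based. It uses $k(v)$ dyperedges with head $v$ for each $v$, so it uses all of $\cD$. Let $F$ consist of the trimmings of the dyperedges that come from tokens. Since the tokens of $I$ are independent in $\Psi$, $F$ is a $\psi$-augmentation. Replacing the members of bundles by their hyperedges gives a solution with trace $I$.
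\end{proof}

The next lemma shows that one can always pass to a larger root vector.

\begin{lemma}\label{raise}
Let $I$ be a good set with root vector $m$, and let $v\in V$ satisfy $m(v)<\rk(N(v))$. There are a root arc $a\in\Omega_v-I$ and a member $a'\in I\cap\Omega_v$ that is not a root arc such that $I+a-a'$ is good.
\end{lemma}

\begin{proof}
Let $C$ be the class of $v$. The tails of the root arcs in $I\cap\Omega_v$ are distinct and independent in $\cM$, because $I$ is independent in $\cK$. Choose a root arc $a\in\Omega_v$ whose tail is not spanned by them. For every choice of $a'$ as in the statement, $I+a-a'$ is spanning in $\cQ$ and has the right number of members at each vertex. So only independence in $\cK$ is at issue.

As $m(v)<k(v)$, some member of $I\cap\Omega_v$ is not a root arc. If $I+a$ is independent in $\cK$, any such member will do. Otherwise let $J+a$ be the unique circuit in $I+a$. Its members belong to $C$, and at most one comes from each bundle. Hence
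\[
|J|\ge b(J+a)=k_C(|V(J+a)|-1)+\rk(R(J+a)).
\]
All heads of $J$ lie in $V(J+a)$, so at most $k_C(|V(J+a)|-1)$ members of $J$ have a head other than $v$. Thus $|J\cap\Omega_v|\ge\rk(R(J+a))$. By the choice of $a$, this rank exceeds the number of root arcs in $J\cap\Omega_v$. Hence $J\cap\Omega_v$ has a member $a'$ that is not a root arc, and $I+a-a'$ is independent in $\cK$.
\end{proof}

\subsection{Proof of Theorem \ref{vectors}}

By a \emph{pair} we mean $(Y,W)$ with $W\subseteq Y\subseteq V$. Pairs form a lattice under componentwise intersection and union. Let \nt{L(Y,W)} $\subseteq\Omega$ consist of the root arcs with head in $W$ and of those members with head in $Y$ that are not root arcs. Put
\[
h(Y,W)=k(Y)-r_*(L(Y,W)).
\]
The map $L$ preserves intersections and unions. So by Lemma~\ref{lift}, $h$ is supermodular on the lattice of pairs.

\begin{lemma}\label{bound}
Every pair satisfies $h(Y,W)\le\lambda(Y-W)$.
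\end{lemma}

\begin{proof}
Let $Z=Y-W$ and $L=L(Y,W)$. Suppose first that the second term attains the minimum in $r_*(L)$. Then
\[
h(Y,W)=r_{\cQ}(\Omega)-r_{\cQ}(L)-k(V-Y)=\sum_C\bigl(k_C-\rk(R_C^-\cup N(C\cap W))-k_C|C-Y|\bigr).
\]
If $C\subseteq Y$, the summand equals the corresponding summand of $\sigma(Z)$. Otherwise it is at most $0$. So $h(Y,W)\le\sigma(Z)$.

Now suppose that $r_*(L)=r_{\cK}(L)$. Let $L'$ consist of the dyperedges of $\cH$ in $L$ and the hyperedges meeting $Y$. Then $r_{\cK}(L)=r_{\cK_0}(L')+\psi(Y)$. By Theorem~\ref{count}, $L'$ has a partition $L_0,L_1,\dots,L_t$ with $r_{\cK_0}(L')=|L_0|+\sum_{i=1}^tb(L_i)$, where each $L_i$ with $i\ge1$ consists of elements belonging to one class. Choose it with $t$ minimum. If $V(L_i)$ and $V(L_j)$ intersect, then $b(L_i\cup L_j)\le b(L_i)+b(L_j)$. So the sets $V(L_1),\dots,V(L_t)$ are disjoint.

For $i=1,\dots,t$, let $\sX^i$ be the $\preceq$-biset with inner set $V(L_i)$ and wall $W(L_i)$. For each $v\in Y$ that is in none of these inner sets, add the $\preceq$-biset $(v,v)$ to the list. Writing $k_i$ for the value of $k$ on $X^i_I$, we obtain
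\[
k(Y)-r_{\cK_0}(L')=\sum_i\bigl(k_i|X^i_I\cap Y|-k_i(|X_I^i|-1)-\rk(X^i_W\cap R)\bigr)-|L_0|,
\]
where the sum is over the whole list. If $X^i_I\subseteq Y$, the summand is $p(\sX^i)$. Otherwise it is at most $0$. Let $\cP$ consist of the $\sX^i$ with $X_I^i\subseteq Y$.

Every element counted by $e_Z(\cP)$ lies in $L'$. It does not lie in $L_j$ for $j\ge1$, since a member of $L_j$ does not enter $\sX^j$ and meets no other inner set of its class. So $e_Z(\cP)\le|L_0|$. Together with $V(\cP)\subseteq Y$, this gives
\[
h(Y,W)\le p(\cP)-e_Z(\cP)-\psi(V(\cP))\le\mu(Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{prescribed}
Let $m:V\to\mathbb Z_+$ satisfy $m(v)\le\rk(N(v))$ for all $v\in V$ and $m(Y-W)\ge h(Y,W)$ for all pairs. Then there is a solution with root vector $m$.
\end{lemma}

\begin{proof}
Let \nt{\cN} be the laminar matroid on $\Omega$ in which a set is independent if, for every $v$, it has at most $k(v)$ members in $\Omega_v$, of which at most $m(v)$ are root arcs. By the matroid intersection theorem \cite{e70}, $\cK_*$ and $\cN$ have a common independent set of size $k(V)$ provided that
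\begin{equation}\label{mi}
r_*(L)+r_{\cN}(\Omega-L)\ge k(V)\qquad\text{for all }L\subseteq\Omega.
\end{equation}
Fix $L$, and let $n(v)$ be the number of members of $\Omega_v-L$ that are not root arcs. Then
\[
r_{\cN}(\Omega-L)=\sum_{v\in V}\min\{k(v),\ m(v)+n(v),\ |\Omega_v-L|\}.
\]
Let $Y$ be the set of vertices at which the first term does not attain the minimum. Let $W$ be the set of vertices of $Y$ at which the third term attains it. Then
\[
r_{\cN}(\Omega-L)=k(V-Y)+m(Y-W)+|L(Y,W)-L|.
\]
Since $r_*(L)+|L(Y,W)-L|\ge r_*(L(Y,W))=k(Y)-h(Y,W)$, inequality \eqref{mi} follows from the hypothesis.

By Lemma~\ref{lift}, a common independent set of size $k(V)$ is good, and its root vector is at most $m$. Repeated use of Lemma~\ref{raise} gives a good set with root vector $m$. Lemma~\ref{realize} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vectors}]
\textbf{Sufficiency} follows from Lemmas~\ref{bound} and~\ref{prescribed}.

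For \textbf{necessity}, take a solution with root vector $m$ and trace $I$. The root arcs used at $v$ have distinct tails, which lie in the independent set $R_v^{\cB}$. So $m(v)\le\rk(N(v))$. Now let $Z\subseteq V$ and let $\cP$ be a biset subpartition. By Lemma~\ref{enter}, at least $p(\cP)$ arcs of the arborescences enter members of $\cP$. Each of them is a root arc with head in $Z$, a new arc with head in $V(\cP)$, or the trimming of an element counted by $e_Z(\cP)$. Hence $p(\cP)\le m(Z)+\psi(V(\cP))+e_Z(\cP)$, and so $m(Z)\ge\mu(Z)$. Finally, by Lemma~\ref{trace}, every class $C$ satisfies
\[
k_C=\rk(R_C^-\cup N_I(C))\le\rk(R_C^-\cup N(C-Z))+m(C\cap Z).
\]
Summing over all classes gives $m(Z)\ge\sigma(Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The function $\lambda$ is a function of sets, but the proof uncrosses pairs. It follows the method of Edmonds and Giles \cite{eg} and of Hoffman and Schwartz \cite{hsch} for lattice polyhedra. Total dual integrality was used in a similar role, for a different system, in \cite{hps}. Recall that a system $Ax\ge b$ is \emph{totally dual integral} if, for every integral objective function with a finite minimum, the dual program has an integral optimal solution. By \cite{eg}, if $b$ is integral, such a minimum is then attained at an integral point.

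\begin{proof}[Proof of Theorem \ref{main}]
We begin with \textbf{necessity}. Let $m$ be the root vector of a solution as required. By Theorem~\ref{vectors}, $f\le m\le\hat g$ and $m(Z)\ge\lambda(Z)$ for all $Z$. This gives \eqref{c1}, \eqref{c2} and \eqref{c3}. For disjoint sets $Z$ and $U$, we have $m(Z)=m(Z\cup U)-m(U)\ge\lambda(Z\cup U)-\hat g(U)$. Thus $m(Z)\ge\lambda_g(Z)$, and \eqref{c4} follows from $m(V)\le\beta$.

For \textbf{sufficiency}, consider the following system in $m\in\mathbb R^V$:
\begin{equation}\label{system}
f\le m\le\hat g,\qquad m(Y-W)\ge h(Y,W)\quad\text{for all pairs }(Y,W).
\end{equation}
By \eqref{c1}, \eqref{c3} and Lemma~\ref{bound}, $m=\hat g$ satisfies it. The dual of minimizing $\sum_vc(v)m(v)$ subject to \eqref{system} is to maximize
\begin{equation}\label{dual}
\sum_{(Y,W)}z(Y,W)h(Y,W)+\sum_{v\in V}\bigl(f(v)x(v)-\hat g(v)y(v)\bigr)
\end{equation}
over $x,y,z\ge0$, subject to
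\[
\sum_{(Y,W):\,v\in Y-W}z(Y,W)+x(v)-y(v)=c(v)\qquad\text{for all }v\in V.
\]

\begin{claim}\label{tdi}
The system \eqref{system} is totally dual integral.
\end{claim}

\begin{proof}
Let $c$ be integral, and put $s(Y,W)=|Y|+|W|$. Among the optimal dual solutions, choose one that minimizes the nonnegative linear function $\sum z(Y,W)\,s(Y,W)\,(2|V|-s(Y,W))$. Suppose that $z$ is positive on two incomparable pairs. Decrease $z$ by a small $\varepsilon>0$ on both, and increase it by $\varepsilon$ on their intersection and on their union. The characteristic vector of $Y-W$ is that of $Y$ minus that of $W$, so the dual constraints still hold. As $h$ is supermodular, the solution remains optimal. As $s$ is modular and $t\mapsto t(2|V|-t)$ is strictly concave, the chosen function decreases, a contradiction.

So the support of $z$ is a chain. For each $v$, the pairs of this chain with $v\in Y-W$ are consecutive in it. Hence the dual program restricted to this chain has a totally unimodular matrix. It therefore has an integral optimal solution, which is also optimal for the whole dual program.
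\end{proof}

Take $c(v)=1$ for all $v$. By Claim~\ref{tdi}, there are an integral optimal solution $m$ of the primal program and an integral optimal solution $(x,y,z)$ of the dual. List the pairs with multiplicities $z$ as $(Y_1,W_1),\dots,(Y_t,W_t)$. Let $\nu(v)$ be the number of indices $j$ with $v\in Y_j-W_j$, so that $x(v)-y(v)=1-\nu(v)$. By \eqref{c1}, the term of $v$ in the second sum of \eqref{dual} is at most $f(v)$ if $\nu(v)=0$, and at most $-(\nu(v)-1)\hat g(v)$ otherwise.

Let $Z_j$ be the set of vertices of $Y_j-W_j$ that lie in no $Y_i-W_i$ with $i<j$, and let $U_j=(Y_j-W_j)-Z_j$. The sets $Z_j$ are disjoint. A vertex with $\nu(v)\ge1$ lies in one of them and in exactly $\nu(v)-1$ of the sets $U_j$. By linear programming duality and Lemma~\ref{bound},
\[
m(V)\le\sum_{j=1}^t\bigl(\lambda(Z_j\cup U_j)-\hat g(U_j)\bigr)+f\Bigl(V-\bigcup_{j=1}^tZ_j\Bigr).
\]
By \eqref{c3}, the summands with $Z_j=\emptyset$ are at most $0$. The others are at most $\lambda_g(Z_j)$. So \eqref{c4}, applied to the nonempty sets $Z_j$, gives $m(V)\le\beta$.

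If $m(V)<\alpha$, then by \eqref{c2} we can increase $m$, keeping it integral and at most $\hat g$, until $m(V)=\alpha$. This preserves \eqref{system}. Lemma~\ref{prescribed} now gives the desired solution.
\end{proof}

\subsection{Proof of Corollaries \ref{minmax} and \ref{decomp}}

\begin{proof}[Proof of Corollary \ref{minmax}]
We first show that
\begin{equation}\label{step}
\lambda(Z+v)\le\lambda(Z)+\rk(N(v))\qquad\text{for }v\in V-Z.
\end{equation}
For $\sigma$, this follows from the subadditivity of $\rk$. For $\mu$, let $\cP$ attain $\mu(Z+v)$. If $v$ lies in the inner set of a member of $\cP$, add $N(v)$ to the wall of that member. The resulting biset subpartition $\cP'$ satisfies $p(\cP')\ge p(\cP)-\rk(N(v))$. No root arc with head $v$ enters a member of $\cP'$, so $e_Z(\cP')\le e_{Z+v}(\cP)$. This proves \eqref{step}.

Now take $f=0$ and $g(v)=\rk(N(v))$, so that every solution is $(f,g)$-bounded. Since $\sigma(\emptyset)=0$, inequality \eqref{step} shows that \eqref{c3} is equivalent to $\mu(\emptyset)=0$, and that $\lambda_g=\lambda$. Theorem~\ref{main} with $\alpha=\beta=\ell$ gives the first two assertions, because \eqref{c3} implies \eqref{c4} when $\ell=\hat g(V)$.

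Finally, let $\psi\equiv0$. For each class $C$, take the $\preceq$-biset with inner set $C$ and wall $\{u:u\prec C\}\cup R_C^-\cup N(C-Z)$. These form a biset subpartition $\cP$ with $e_Z(\cP)=0$ and $p(\cP)=\sigma(Z)$. Hence $\sigma\le\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decomp}]
The packing of any solution has exactly $k(V)$ elements, of which at most $\gamma$ are new. So it has the required form if and only if it has at most $\ell$ root arcs. The result now follows from Corollary~\ref{minmax}.
\end{proof}

\section{Algorithmic aspects}\label{alg}

We first turn the matroids of Section~\ref{proofs} into an algorithm, and then prove the three hardness results.

\subsection{The algorithm}

We use two standard facts. A submodular function given by an oracle can be minimized in polynomial time \cite{sch}. For two matroids given by independence oracles, a common independent set of given size and minimum weight can be found in polynomial time, if one exists \cite{e79}.

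\begin{proof}[Proof of Theorem \ref{algo}]
A packing uses at most $k(V)$ new arcs. So we may replace $\psi$ by the polymatroid function $\min\{\psi,k(V)\}$, after which $\Omega$ has polynomial size. Independence in $\cK_0$ and in $\Psi$ is tested by minimizing a submodular function over the nonempty subsets of a given set. This takes one minimization for each member that is forced into the subset. Hence $r_{\cK}$, $r_{\cQ}$ and $r_*$ can be evaluated in polynomial time.

If \eqref{c1} fails, there is no $(f,g)$-bounded solution. Otherwise, let $\cN'$ be the laminar matroid on $\Omega$ in which a set is independent if, for every $v$, it has at most $k(v)$ members in $\Omega_v$, of which at most $\hat g(v)$ are root arcs and at most $k(v)-f(v)$ are not. By Lemmas~\ref{lift}, \ref{trace} and~\ref{realize}, the common independent sets of $\cK_*$ and $\cN'$ of size $k(V)$ are exactly the traces of the $(f,g)$-bounded solutions.

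For the weighted problem, give each member of a bundle the weight of its hyperedge and each token weight $0$. Then compute such a set $I$ of minimum weight.

For the limited problem, first check \eqref{c2}. Then compute such a set $I$ with the fewest root arcs. If there is no such set, or if $I$ has more than $\beta$ root arcs, there is no solution. If $I$ has fewer than $\alpha$ root arcs, apply Lemma~\ref{raise} at vertices with $m(v)<\hat g(v)$ until it has $\alpha$. Each exchange is found by trying all choices of $a$ and $a'$.

In both cases it remains to recover a solution from $I$. We apply the algorithm of Theorem~\ref{source} to the dypergraph $\cD$ from the proof of Lemma~\ref{realize}. The trimmings, and with them the new arcs, are found by a search from each root.
\end{proof}

\subsection{Proof of Theorem \ref{hard}}

\begin{proof}[Proof of (a)]
We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete \cite{gj}. Let $U$ be a set of size $3q$, covered by the triples $T_i=\{u_{i,j}:j\in\mathbb Z_3\}$ for $i=1,\dots,n$. Let $R=\{r_j:j\in\mathbb Z_3\}$. For each $i$, build a gadget on six vertices $x_{i,j},y_{i,j}$ $(j\in\mathbb Z_3)$ with the following arcs:
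\begin{itemize}
\item one arc $x_{i,j}x_{i,j'}$ for all $j\neq j'$,
\item three arcs in each direction between $x_{i,j}$ and $y_{i,j}$ for all $j$,
\item the root arcs $r_jx_{i,j}$ and $r_{j+1}y_{i,j}$ for all $j$.
\end{itemize}
For $u\in U$, the set $\{x_{i,j}:u_{i,j}=u\}$ is a part with bound $1$. The vertices $y_{i,j}$ form one more part, with bound $3(n-q)$. The bounds add up to $3n$.

Suppose that a packing as required exists. Each of its three arborescences enters each gadget. So each gadget receives exactly one root arc from each root, and all bounds are attained. Apart from root arcs, only two arcs enter $\{x_{i,j},y_{i,j}\}$. So each of these pairs receives exactly one root arc. If $r_jx_{i,j}$ is used, then $r_jy_{i,j-1}$ is not, and hence $r_{j-1}x_{i,j-1}$ is. Thus in each gadget the root arcs used enter either all three $x_{i,j}$ or all three $y_{i,j}$. The gadgets of the first kind give an exact cover.

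Conversely, given an exact cover, use the root arcs into the $x_{i,j}$ if $T_i$ is in the cover, and those into the $y_{i,j}$ otherwise. The arborescence that starts in $\{x_{i,j},y_{i,j}\}$ spans the gadget by means of the two arcs $x_{i,j}x_{i,j'}$ and one of the parallel arcs inside each pair. This is a packing, and it respects all bounds.
\end{proof}

\begin{proof}[Proof of (b)]
We reduce from \textsc{Vertex Cover} \cite{gj}. Given a graph $G=(U,E)$, let $R=\{r_1,r_2\}$ and $V=\{w_1,w_2,w\}\cup U\cup\{v_e:e\in E\}$. The arcs of $D$ are $r_iw_i$ and $w_iw$ for $i=1,2$, and $wv_e$, $uv_e$, $u'v_e$ for every edge $e=uu'$.

If $S$ is a vertex cover, add the arcs $w_1u$ for $u\in S$. The arborescence of $r_1$ can then reach all $v_e$ through $S$, while that of $r_2$ reaches them through $w$. This gives the required packing.

Conversely, suppose that $D+F$ has the required packing. Both arborescences contain $v_e$, and at least one of them does not use the arc $wv_e$. That one uses a new arc whose head is $v_e$ or an end of $e$, since no arc of $D$ enters a vertex of $U$. Take every vertex of $U$ that is the head of a new arc, and one end of $e$ for every $v_e$ that is the head of a new arc. This is a vertex cover of size at most $|F|$.
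\end{proof}

\begin{proof}[Proof of (c)]
We encode the problem of finding a matroid basis of exact weight. Its hardness, and the matroids used at the end of this proof, are due to Doron-Arad, Kulik and Shachnai \cite{dks}. Let $n\ge4$ be even, let $\cM_0$ be a loopless matroid of rank $n/2$ on $[n]=\{1,\dots,n\}$, and let $\omega$ be a positive integer. Write $\Sigma(B)=\sum_{i\in B}i$. Let $\cM$ be the direct sum of a copy of $\cM_0$ on $\{t_1,\dots,t_n\}$ and the free matroid on $\{s_0,\dots,s_n\}$. Its rank is $k=3n/2+1$.

We build a tree on $V$ with top vertex $z$. For each $i\in[n]$, it contains a path $z_{i,1},\dots,z_{i,i+1},z$ in which each vertex is a child of the next. We add the root arcs
\[
s_0z_{i,1},\qquad a_{i,j}=s_jz_{i,j}\quad(1\le j\le i),\qquad a_{i,i+1}=t_iz_{i,i+1}.
\]
For $1\le j\le i$, the vertex $z_{i,j+1}$ gets an extra child with a root arc from $s_j$. For $0\le j\le n$, the vertex $z$ gets an extra child with a root arc from $s_j$. Let $\pi$ be the number of extra children. Put $q(z)=k$, $q(z_{i,j})=j$, and $q(u)=1$ for every extra child $u$. For each $u\neq z$, add $k$ arcs from $u$ to its parent and $k-q(u)>0$ arcs in the opposite direction. This defines $D$, and $D-R$ is strongly connected. Let $V_u$ consist of $u$ and its descendants.

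\begin{claim}\label{tree}
A set $J$ of root arcs contains the root arcs of some matroid-based packing if and only if, for every $u\in V$, the tails of the arcs of $J$ with head in $V_u$ have rank at least $q(u)$.
\end{claim}

\begin{proof}
For necessity, apply Lemma~\ref{enter} to the biset with inner set $V_u$ whose wall consists of these tails. Only $k-q(u)$ arcs of the packing can enter it.

For sufficiency, delete the root arcs outside $J$ and apply Theorem~\ref{source}. The tails of $J$ have rank $q(z)=k$. Let $\sX$ be a biset with $\emptyset\ne X_I\subseteq V$ and $X_W\subseteq R$. If some vertex of $X_I$ has a child outside $X_I$, then at least $k$ arcs enter $\sX$. Otherwise, choose $u\in X_I$ that is $z$ or has its parent outside $X_I$. Then $V_u\subseteq X_I$. So $\sX$ is entered by $k-q(u)$ arcs from the parent of $u$ and by at least $q(u)-\rk(X_W)$ arcs of $J$. In both cases at least $k-\rk(X_W)$ arcs enter $\sX$.
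\end{proof}

For a set $J$ of root arcs, let $A=\{i:s_0z_{i,1}\in J\}$ and $B=\{i:a_{i,i+1}\in J\}$. The condition of Claim~\ref{tree} at the extra children says that $J$ contains their $\pi$ root arcs. Given this, the condition at $z_{i,j}$ says that $i\in A$ or $a_{i,j}\in J$. The condition at $z$ says that $B$ spans $\cM_0$.

Let $K=n^2$. Give $s_0z_{i,1}$ weight $K$, give $a_{i,i+1}$ weight $2K-i$, and give all other arcs weight $0$. We claim that there is a matroid-based packing with at most $\pi+n+\omega$ root arcs and weight at most $3Kn/2-\omega$ if and only if $\cM_0$ has a basis $B$ with $\Sigma(B)=\omega$.

Let $J$ be the set of root arcs of such a packing. Then $A\cup B=[n]$ and $|B|\ge n/2$, and the weight is
\[
K(n+|A\cap B|+|B|)-\Sigma(B).
\]
Since $\Sigma(B)<K$, the weight bound forces $A\cap B=\emptyset$, $|B|=n/2$ and $\Sigma(B)\ge\omega$. In particular, $B$ is a basis. Moreover,
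\[
|J|\ge\pi+|A|+\sum_{i\in B}(i+1)=\pi+n+\Sigma(B),
\]
so $\Sigma(B)\le\omega$. Conversely, let $B$ be a basis with $\Sigma(B)=\omega$. Let $J$ consist of the root arcs of the extra children, the arcs $s_0z_{i,1}$ for $i\notin B$, and all arcs $a_{i,j}$ for $i\in B$. Claim~\ref{tree} then gives the required packing.

Now choose $\omega$ such that the family $\mathcal F$ of all $B\subseteq[n]$ with $|B|=n/2$ and $\Sigma(B)=\omega$ has at least $\binom{n}{n/2}/n^2$ members. No two members of $\mathcal F$ differ by a single exchange. So for every $\mathcal F'\subseteq\mathcal F$, the subsets of $[n]$ of size at most $n/2$ that are not in $\mathcal F'$ are the independent sets of a loopless matroid of rank $n/2$, see \cite{dks}. For $\mathcal F'=\mathcal F$ the answer to the packing problem is no. For $\mathcal F'=\mathcal F-\{B\}$ with $B\in\mathcal F$ it is yes, and only the independence of $B$ distinguishes the two matroids. Hence a correct algorithm makes at least $|\mathcal F|$ queries on the first instance. The size of $D$ is polynomial in $n$, which completes the proof.
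\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bf} K. B\'erczi, A. Frank, Supermodularity in unweighted graph optimization I: Branchings and matchings, Math. Oper. Res. 43 (2018).

\bibitem{dks} I. Doron-Arad, A. Kulik, H. Shachnai, Lower bounds for matroid optimization problems with a linear constraint, arXiv:2307.07773.

\bibitem{dns} O. Durand de Gevigney, V.-H. Nguyen, Z. Szigeti, Matroid-based packing of arborescences, SIAM J. Discrete Math. 27 (2013).

\bibitem{e70} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970.

\bibitem{e73} J. Edmonds, Edge-disjoint branchings, in: Combinatorial Algorithms, 1973, 91--96.

\bibitem{e79} J. Edmonds, Matroid intersection, Ann. Discrete Math. 4 (1979).

\bibitem{eg} J. Edmonds, R. Giles, A min-max relation for submodular functions on graphs, Ann. Discrete Math. 1 (1977).

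\bibitem{fklst} Q. Fortier, Cs. Kir\'aly, M. L\'eonard, Z. Szigeti, A. Talon, Old and new results on packing arborescences in directed hypergraphs, Discrete Appl. Math. 242 (2018).

\bibitem{f} A. Frank, On disjoint trees and arborescences, in: Algebraic Methods in Graph Theory (Szeged, 1978), Colloq. Math. Soc. J\'anos Bolyai 25.

\bibitem{book} A. Frank, Connections in Combinatorial Optimization, Oxford University Press, 2011.

\bibitem{gy} H. Gao, D. Yang, Packing of maximal independent mixed arborescences, arXiv:2003.04062.

\bibitem{gj} M. R. Garey, D. S. Johnson, Computers and Intractability, Freeman, 1979.

\bibitem{higgs} D. A. Higgs, Strong maps of geometries, J. Combin. Theory 5 (1968).

\bibitem{hsch} A. J. Hoffman, D. E. Schwartz, On lattice polyhedra, in: Combinatorics (Keszthely, 1976), North-Holland, 1978.

\bibitem{hop1} P. Hoppenot, Z. Szigeti, On arborescence packing augmentation in hypergraphs, arXiv:2412.03357.

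\bibitem{hop2} P. Hoppenot, Z. Szigeti, Augmenting a hypergraph to have a matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees, arXiv:2412.03363.

\bibitem{hps} F. H\"orsch, B. Peyrille, Z. Szigeti, Matroid-reachability-based decomposition into arborescences, arXiv:2405.03270.

\bibitem{hs} F. H\"orsch, Z. Szigeti, Reachability in arborescence packings, arXiv:2006.16190.

\bibitem{hs2} F. H\"orsch, Z. Szigeti, Packing of mixed hyperarborescences with flexible roots via matroid intersection, arXiv:2012.13899.

\bibitem{kkt} N. Kamiyama, N. Katoh, A. Takizawa, Arc-disjoint in-trees in directed graphs, Combinatorica 29 (2009).

\bibitem{kt} N. Katoh, S. Tanigawa, Rooted-tree decompositions with matroid constraints and the infinitesimal rigidity of frameworks with boundaries, SIAM J. Discrete Math. 27 (2013).

\bibitem{k} Cs. Kir\'aly, On maximal independent arborescence packing, SIAM J. Discrete Math. 30 (2016).

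\bibitem{kst} Cs. Kir\'aly, Z. Szigeti, S. Tanigawa, Packing of arborescences with matroid constraints via matroid intersection, Math. Program. 181 (2020).

\bibitem{mt} T. Matsuoka, S. Tanigawa, On reachability mixed arborescence packing, Discrete Optim. 32 (2019).

\bibitem{sch} A. Schrijver, A combinatorial algorithm minimizing submodular functions in strongly polynomial time, J. Combin. Theory Ser. B 80 (2000).

\bibitem{sz} Z. Szigeti, Packing mixed hyperarborescences, arXiv:2309.14513.

\end{thebibliography}

\end{document}
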